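\documentclass[11pt,a4paper]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\jb}{\langle}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Xs}{\mathbb{X}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\nbhdO}{\mathcal{O}}
\newcommand{\Rop}{\mathcal{R}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\Ch}{\mathcal{C}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title[Point vortex stability without a priori bounds]{Stability without a priori bounds for solitary water waves with a point vortex}
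\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns solitary capillary-gravity waves in deep water that carry a point vortex. Varholm, Wahl\'en, and Walsh showed that slow waves with a weak vortex are orbitally stable, provided the perturbed solution stays bounded in a high Sobolev norm. We remove this hypothesis and prove a Lipschitz stability estimate in the energy space, valid on the whole interval of existence. The proof takes the square root of the derivative of the Riemann map as the unknown, which makes the energy and momentum analytic on the energy space itself.

We also determine how far stability persists. For a vortex of small strength $\epsilon$, we follow the family of waves almost to the minimum phase speed $c_{\min}$ and find a single threshold $c_*$, with $c_{\min}^2-c_*^2\sim(3\epsilon^2/2\pi)^{2/5}$ in capillary units. The waves are stable below $c_*$, and unstable at and above it. For vortices of arbitrary strength, we obtain stable waves in a range of speeds independent of $\epsilon$. For strong vortices the range extends almost to $c_{\min}/3$.
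\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vortex beneath the surface of a deep body of water drifts horizontally and pulls a trough along with it. If the drift is slower than every linear capillary-gravity wave, no wake is excited, and the vortex and the trough can travel together as a solitary wave. In this paper we show that the stability of such waves can be decided from the conserved quantities alone, with no control on higher derivatives of the solution. For weak vortices we also find the speed at which stability is lost.

Let the water occupy $\Omega_t=\{x_2<\eta(t,x_1)\}$, with velocity $v$ and pressure $p$, and let a vortex of strength $\epsilon\neq0$ be located at $\bar x(t)\in\Omega_t$. Writing $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$ and $\jb{\,\cdot\,}=(1+\abs{\,\cdot\,}^2)^{1/2}$, the governing equations are
\begin{equation}\label{euler}
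\left\{
\begin{aligned}
&\partial_tv+(v\cdot\nabla)v=-\nabla p-ge_2&&\text{in }\Omega_t\setminus\{\bar x\},\\
&\nabla\cdot v=0,\qquad\nabla^\perp\cdot v=\epsilon\delta_{\bar x}&&\text{in }\Omega_t,\\
&\partial_t\eta=(-\eta',1)\cdot v,\qquad p=-b(\eta'/\jb{\eta'})'&&\text{on }\partial\Omega_t,\\
&\partial_t\bar x=\bigl(v-\tfrac{\epsilon}{2\pi}\nabla^\perp\log\abs{\,\cdot-\bar x}\bigr)\big|_{\bar x}.
\end{aligned}
\right.
\end{equation}
We choose units in which the gravitational acceleration $g$ and the surface tension $b$ equal $1$. The minimum phase speed of linear waves is then $c_{\min}=(4gb)^{1/4}=\sqrt2$. After a reflection we may assume $\epsilon<0$, so that the vortex moves to the right, and we put
\[
\gamma\coloneqq-\epsilon>0,\qquad\kappa\coloneqq\frac{\gamma^2}{4\pi}.
\]
The state of the system is described by $(\eta,\varphi,\bar x)$, where $\varphi$ is the surface trace of the potential of the irrotational part of $v$.

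Solitary wave solutions of \eqref{euler} were first constructed by Shatah, Walsh, and Zeng \cite{SWZ}. Their stability was established by Varholm, Wahl\'en, and Walsh \cite[Theorems 1.1 and 6.1]{VWW}, for vortex depths in a compact interval and $\gamma\ll1$, so that the wave speed is $O(\gamma)$. That theorem is conditional. It says that a solution starting near the wave in $H^1\times\dot H^{1/2}\times\R^2$ remains near its translates, provided that
\begin{equation}\label{apriori}
\sup_t\bigl(\norm{\eta(t)}_{H^{3+}}+\norm{\varphi(t)}_{\dot H^{5/2+}\cap\dot H^{1/2}}+\abs{\bar x_2(t)}\bigr)<R,
\end{equation}
and the admissible size of the perturbation depends on $R$. No known conservation law implies \eqref{apriori}.

We measure perturbations by a distance $\operatorname{dist}$ at the level of the energy, which is invariant under horizontal translation of either argument; see Section~\ref{space section}. We call a wave $U$ \emph{orbitally stable} if there are $\delta,C>0$ such that every solution $u$ on any interval $[0,t_0)$ with $\operatorname{dist}(u(0),U)<\delta$ satisfies
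\begin{equation}\label{stability estimate}
\sup_{t\in[0,t_0)}\operatorname{dist}(u(t),U)\le C\operatorname{dist}(u(0),U).
\end{equation}
We call it \emph{orbitally unstable} if there are $\delta>0$ and smooth initial data, converging to $U$ in every Sobolev norm, from which no solution exists for all $t\ge0$ and stays within distance $\delta$ of $U$.

\begin{theorem}[Main result]\label{main theorem}\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item \emph{(Weak vortices)} For all sufficiently small $\gamma$, there is a smooth family of even solitary waves $U_c$, parameterized by the speeds $0<c<(2-\gamma^{9/10})^{1/2}$. This interval contains a speed $c_*$, with
\[
2-c_*^2=\Bigl(\frac{3\gamma^2}{2\pi}\Bigr)^{2/5}(1+o(1))\qquad\text{as }\gamma\to0,
\]
such that $U_c$ is orbitally stable if $c<c_*$, and orbitally unstable if $c\ge c_*$.
\item \emph{(Vortices of any strength)} For each $c_1<c_{\min}/3$ there is a constant $\beta_1$ such that, for every $\gamma>0$, there is a smooth family of even, orbitally stable solitary waves with speeds $0<c<\min\{c_1,\gamma/(4\pi\beta_1)\}$.
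\end{enumerate}
In particular, there is an absolute constant $c_0>0$ such that an orbitally stable solitary wave exists for every $\gamma>0$ and every $c\in(0,c_0)$.
\end{theorem}

In the original variables, the stability statement has the following consequence.

\begin{corollary}\label{main corollary}
Let $(\eta^c,\varphi^c,\bar x^c)$, with $\bar x_1^c=0$, be one of the stable waves in Theorem~\ref{main theorem}. These include the waves of \cite[Theorem 6.1]{VWW}. For all $R,\rho>0$ there is a $\rho_0>0$ with the following property. Suppose that a solution on $[0,t_0)$ satisfies $\norm{\eta'(0)}_{L^\infty}\le R$ and
\[
\norm{\eta(0)-\eta^c}_{H^1}+\norm{\varphi(0)-\varphi^c}_{\dot H^{1/2}}+\abs{\bar x(0)-\bar x^c}<\rho_0 .
\]
Then for all $t\in[0,t_0)$, the function $\tilde\eta\coloneqq\eta(t,\cdot+\bar x_1(t))-\eta^c$ satisfies
\[
\norm{\tilde\eta}_{L^2\cap L^\infty}+\int_\R\min\{\abs{\tilde\eta'},\abs{\tilde\eta'}^2\}\,dx_1+\abs{\bar x_2(t)-\bar x_2^c}<\rho .
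\]
At every time when $\norm{\eta'(t)}_{L^\infty}\le R$, one also has $\norm{\tilde\eta}_{H^1}+\norm{\varphi(t,\cdot+\bar x_1(t))-\varphi^c}_{\dot H^{1/2}}<\rho$.
\end{corollary}

Let us comment on these statements. The constants in \eqref{stability estimate} depend only on the wave, so the estimate holds up to the end of the lifespan even if the curvature or the slope blows up. All the waves in part (a) have small amplitude and small slope. Hence smallness of the wave and of the vortex strength does not by itself imply stability. The waves in part (b) need not be small: for large $\gamma$ the trough has depth close to $4c^2$. The factor $1/3$ appears because, relative to the wave, the water above the vortex moves at speed close to $3c$; see Remark~\ref{third remark}.

Two questions remain open. We do not prove that solutions exist globally; local well-posedness is due to Wan \cite{Wan}. Also, we locate the exact threshold only for weak vortices.

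Our approach is the energy-momentum method of Benjamin \cite{Benjamin} and Grillakis, Shatah, and Strauss \cite{GSS}. The reason for \eqref{apriori} in \cite{VWW} is that the energy is not smooth in $(\eta,\varphi)$ at the regularity that it controls. We show that this is an effect of the coordinates. Let $Z=X+iY$ map the lower half-plane conformally onto the fluid, and write $Z'=F^2$. The surface energy is then exactly quadratic:
\begin{equation}\label{length}
\int_\R(\jb{\eta'}-1)\,dx_1=\int_\R(\abs{F}^2-\re F^2)\,d\alpha=2\int_\R(\im F)^2\,d\alpha .
\end{equation}
Because $F$ is holomorphic, the map that recovers $Z$ from $F$ is a bounded quadratic polynomial in the relevant norms. The remaining terms in the energy and momentum are polynomials in $Z$ and the velocity potential, together with a logarithm evaluated at the vortex. Stability thus reduces to Taylor's theorem in a Hilbert space. Instability takes more work, since the equations of motion are not smooth in these coordinates.

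Hypotheses like \eqref{apriori} go back to the work of Mielke \cite{Mielke} and Buffoni \cite{Buffoni} on irrotational solitary waves. Le \cite{Le} applied the theory of \cite{VWW} to prove conditional instability of waves carrying a dipole. Recently, Slease, Walsh, and Zhong \cite{SWZh} proved stability of small waves with a point vortex and speed of order one, in finite depth with strong surface tension, again assuming a bound of the form \eqref{apriori}. In deep water, Du and Zou \cite{DZ1,DZ2} constructed slow waves for each fixed circulation and continued them globally. They also describe in \cite{DZ2} a later part of their series on coercivity at fixed momentum and conditional tracking of the orbit over logarithmic times. For steady flows, the conformal formulas for the energy and momentum that we use appear in \cite{DZ2}, as does a Schur complement reduction in the depth of the vortex. Taking the square root of a conformal derivative is the idea behind Carleman's proof of the isoperimetric inequality \cite{Carleman}, and such roots occur in Crapper's capillary waves \cite{Crapper}. We are not aware of an earlier use of this device to remove the a priori bound from a stability theorem for water waves.

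\subsection*{Plan of the article}
Section~\ref{setting section} introduces the energy space and states general criteria for stability and instability, which involve no smallness. They are proved in Sections~\ref{stability section} and~\ref{instability section}. In Section~\ref{reduction section} we reduce the construction of waves, and the verification of the criteria, to estimates for a single functional of the surface. These estimates are carried out in Section~\ref{waves section}, where Theorem~\ref{main theorem} is proved. The appendix compares the conformal and physical variables.

\section{General setting and main results}\label{setting section}

We write $\norm{\cdot}$ for the norm of $L^2(\R)$, and $\jb{f_1,f_2}_{1/2}=\int f_1\abs{D}f_2$ and $\norm{\cdot}_{1/2}$ for the inner product and norm of $\dot H^{1/2}(\R)$. We also use $H^\infty\coloneqq\bigcap_mH^m(\R)$ and the Banach algebra $\Alg\coloneqq H^{1/2}(\R)\cap L^\infty(\R)$. The Fourier transform is $\hat f(k)=\int fe^{-ik\alpha}\,d\alpha$.

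\subsection{Hamiltonian formulation}
Let $\bar x'=(\bar x_1,-\bar x_2)$ and $\Gamma(x)=\frac1{2\pi}\log(\abs{x-\bar x}/\abs{x-\bar x'})$. As in \cite{VWW}, we write $v=\nabla\Phi+\epsilon\nabla^\perp\Gamma$, where $\Phi$ is the harmonic extension of $\varphi$ to $\Omega$. A \emph{physical state} is a triple $(\eta,\varphi,\bar x)$ with $\eta\in H^1\cap W^{1,\infty}$, $\varphi\in\dot H^{1/2}$, and $\bar x_2<\eta(\bar x_1)<-\bar x_2$. Let $\psi$ be the full potential along the surface, defined up to a constant by $\psi'=(1,\eta')\cdot v$. The energy and momentum are
\begin{align*}
E&=\lim_{r\to0}\Bigl(\frac12\int_{\Omega\setminus B_r(\bar x)}\abs{v}^2\,dx+\kappa\log r\Bigr)+\int_\R\Bigl(\frac12\eta^2+\jb{\eta'}-1\Bigr)dx_1,\\
P&=\epsilon\bar x_2+\int_\R\eta\psi'\,dx_1 .
\end{align*}
By Green's formula these are the functionals of \cite[Section 5.2]{VWW}. It is shown there that they are smooth for $\eta\in H^{3/2+}$ and $\varphi\in\dot H^{1+}\cap\dot H^{1/2}$, and that \eqref{euler} is Hamiltonian \cite[Theorem 5.3]{VWW}; see also \cite{RW}. In the variables $(\eta,\psi,\bar x)$ the system is canonical:
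\begin{equation}\label{hamilton}
\partial_t\eta=E_\psi,\qquad\partial_t\psi=-E_\eta,\qquad\epsilon\partial_t\bar x_1=E_{\bar x_2},\qquad\epsilon\partial_t\bar x_2=-E_{\bar x_1},
\end{equation}
where
\begin{equation}\label{gradient}
E_\psi=(-\eta',1)\cdot v,\qquad E_\eta=\tfrac12\re\bigl[(v_1-iv_2)^2(1+i\eta')\bigr]+\eta-(\eta'/\jb{\eta'})'.
\end{equation}
Following \cite{VWW}, a \emph{solution} is a path of physical states that is continuous in $H^{3+}\times(\dot H^{5/2+}\cap\dot H^{1/2})\times\R^2$, satisfies \eqref{hamilton} weakly, and conserves $E$ and $P$. None of our constants depends on the norm of the solution in this space.

\subsection{The energy space}\label{space section}
Let $\Hh=\{\im\zeta<0\}$ and $\alpha=\re\zeta$. A \emph{Hardy function} is a member of the Hardy space $H^2(\Hh)$. We identify it with its trace, which is an $L^2$ function with spectrum in $(-\infty,0]$. For Hardy functions $g_1,g_2$, let $\Rop(g_1,g_2)$ be the primitive of $g_1g_2$ with Fourier transform $\widehat{g_1g_2}(k)/(ik)$. The next lemma is a half-plane form of Carleman's inequality, together with a low-frequency bound.

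\begin{lemma}\label{bilinear lemma}
We have $\norm{\Rop(g_1,g_2)}_{1/2}+\norm{\Rop(g_1,g_2)}_{L^\infty}\lesssim\norm{g_1}\norm{g_2}$. If $g_2=w'$ for a Hardy function $w$, then also $\norm{\Rop(g_1,g_2)}\lesssim\norm{g_1}\norm{w}_{H^1}$.
\end{lemma}
\begin{proof}
Put $G_j(l)=\abs{\hat g_j(-l)}$. For $k>0$,
\[
\abs{\hat\Rop(-k)}\le\frac1{2\pi k}\int_0^kG_1(l)G_2(k-l)\,dl .
\]
The Cauchy--Schwarz inequality gives $k\abs{\hat\Rop(-k)}^2\lesssim(G_1^2*G_2^2)(k)$, and integrating yields the $\dot H^{1/2}$ bound. Hilbert's inequality gives $\norm{\hat\Rop}_{L^1}\lesssim\iint G_1(l)G_2(m)(l+m)^{-1}\,dl\,dm\lesssim\norm{g_1}\norm{g_2}$. If $g_2=w'$, then $G_2(k-l)\le k\abs{\hat w(l-k)}$, so $\abs{\hat\Rop(-k)}\lesssim\norm{g_1}\min\{\norm{w},\norm{w'}/k\}$.
\end{proof}

Our state variable is $u=(y,\chi,\beta)$, in the real Hilbert space
\[
\Xs\coloneqq H^1(\R)\times\dot H^{1/2}(\R)\times\R,
\]
with $\beta>0$. Let $w$ be the Hardy function with $\im w=y$, so that $w'=\abs{D}y+iy'$ on $\R$. Define
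\[
F\coloneqq1+\tfrac12w',\qquad W\coloneqq w+\tfrac14\Rop(w',w'),\qquad Z\coloneqq\zeta+W-\re W(-i\beta).
\]
Then $Z'=F^2$. On $\R$ we write $Z=X+iY$, so that $X'=1+\abs{D}Y$. By Lemma~\ref{bilinear lemma}, $y\mapsto W$ is a continuous polynomial from $H^1$ to $\Alg$. More precisely, with $Q(y_1,y_2)\coloneqq\frac14\im\Rop(w_1',w_2')$,
\begin{equation}\label{Q estimate}
Y=y+Q(y,y),\qquad\norm{Q(y_1,y_2)}_\Alg\lesssim\norm{y_1'}\norm{y_2}_{H^1}.
\end{equation}
Let $f$ be the sum of $\frac{i\gamma}{2\pi}\log\frac{\zeta+i\beta}{\zeta-i\beta}$ and the holomorphic function with finite Dirichlet integral whose imaginary part has trace $\chi$. On $\R$,
\begin{equation}\label{f trace}
\im f=\chi,\qquad(\re f)'=\frac{\gamma\beta}{\pi(\alpha^2+\beta^2)}+\abs{D}\chi .
\end{equation}
We say that $u$ \emph{represents} a physical state with $\bar x_1=0$ if $Z$ maps $\Hh$ conformally onto $\Omega$, $Z(-i\beta)=\bar x$, and $(v_1-iv_2)\circ Z=f'/Z'$. A general physical state is first translated so that $\bar x_1=0$. The next two lemmas are proved in Appendix~\ref{appendix}.

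\begin{lemma}[Conformal coordinates]\label{representation lemma}
Every physical state is represented by exactly one $u$, and
\begin{equation}\label{E and P}
\begin{aligned}
E(u)&=\tfrac12\norm{\chi}_{1/2}^2+\tfrac12\norm{y'}^2+\tfrac12\norm{Y}^2+\tfrac12\jb{Y^2,Y}_{1/2}+\kappa\log\bigl(2\beta\abs{F(-i\beta)}^2\bigr),\\
P(u)&=\gamma\beta+\jb{Y,\chi}_{1/2}.
\end{aligned}
\end{equation}
If $\norm{\eta}_{H^1}$ is small, then $\norm{y}_{H^1}\lesssim\norm{\eta}_{H^1}$. If $\eta\in H^\infty$, then $y\in H^\infty$ and $\inf_\Hh\re Z'>0$.
\end{lemma}

We define $\operatorname{dist}(u_1,u_2)\coloneqq\norm{u_1-u_2}_\Xs$. It controls the uniform distance between the two conformal maps, and the $L^2$ distance between the regular parts of the two complex velocities $f'$. The main point of the construction is that, by \eqref{Q estimate} and \eqref{E and P}, \emph{$E$ and $P$ are real analytic on the open set}
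\[
\nbhdO\coloneqq\{u\in\Xs:\beta>0,\ F(-i\beta)\neq0\}.
\]

\begin{lemma}[Comparison of topologies]\label{topology lemma}
Let $u_n$ and $u$ represent physical states $(\eta_n,\varphi_n,\bar x_n)$ and $(\eta,\varphi,\bar x)$ whose vortices lie on the vertical axis.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\sup_n\norm{\eta_n'}_{L^\infty}<\infty$ and $(\eta_n,\varphi_n,\bar x_n)\to(\eta,\varphi,\bar x)$ in $H^1\times\dot H^{1/2}\times\R^2$, then $u_n\to u$ in $\Xs$.
\item If $u_n\to u$ in $\Xs$ and $\eta\in H^2$, then $\bar x_n\to\bar x$, $\eta_n\to\eta$ in $L^2\cap L^\infty$, and $\int\min\{\abs{\eta_n'-\eta'},\abs{\eta_n'-\eta'}^2\}\,dx_1\to0$. If moreover $\sup_n\norm{\eta_n'}_{L^\infty}<\infty$, then $(\eta_n,\varphi_n)\to(\eta,\varphi)$ in $H^1\times\dot H^{1/2}$.
\end{enumerate}
\end{lemma}

In particular, every solution is a continuous path in $\nbhdO$.

We call the elements of $H^\infty\times H^\infty\times\R$ \emph{smooth vectors}; they are dense in $\Xs$. A \emph{smooth state} is a smooth vector $u$ with $\beta>0$ and $\inf_\Hh\re Z'>0$, for which $\bar x'$ lies above the surface. Then $Z$ is univalent, and $u$ represents a physical state with $\eta=Y\circ X^{-1}$ and $\psi=(\re f)\circ X^{-1}$. Write $\Ch(u)\coloneqq(\eta,\psi,\bar x_2)$. Since $X'-1\in H^\infty$ and $\inf X'>0$, the map $\Ch$ takes finite-parameter families of smooth states that are smooth in every $H^m$ to families of the same kind. Here $\psi$ is understood as $\frac\gamma\pi\arctan x_1$ plus an element of $H^\infty$. Let $E_c\coloneqq E-cP$ be the augmented Hamiltonian.

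\begin{lemma}[Solitary waves]\label{critical lemma}
A smooth state $u$ is a solitary wave with speed $c$ if and only if $DE_c(u)=0$.
\end{lemma}
\begin{proof}
We claim that $D\Ch(u)$ maps smooth vectors onto $H^\infty\times H^\infty\times\R$. A variation of $Z$ has the form $\delta Z=Z'(\rho+\sigma)$, with $\rho\in H^\infty$ a Hardy function and $\sigma\in\R$. The corresponding physical variations satisfy
\begin{gather*}
X'\,\delta\eta\circ X=\abs{Z'}^2\im\rho,\qquad i\,\delta\bar x_2=Z'(-i\beta)\bigl(\rho(-i\beta)+\sigma-i\,\delta\beta\bigr),\\
\delta\psi\circ X=\delta(\re f)-(\re f)'\,\delta X/X'.
\end{gather*}
Given $(\delta\eta,\delta\psi,\delta\bar x_2)$, these equations determine in turn $\rho$, then $(\sigma,\delta\beta)$, and then $\delta\chi\in H^\infty$. We have $\delta W=Z'\rho+\sigma W'$ and $\delta W'=F\,\delta w'$. Hence $\delta w=\delta W-\Rop(1-1/F,\delta W')$, which lies in $H^\infty$ by Lemma~\ref{bilinear lemma}. This proves the claim.

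By the chain rule, $DE_c(u)=0$ is therefore equivalent to $E_\eta=c\psi'$, $E_\psi=-c\eta'$, and $E_{\bar x_2}=c\epsilon$. By translation invariance these imply $E_{\bar x_1}=0$. Together they are the equations \eqref{hamilton} for a wave traveling at speed $c$.
\end{proof}

\subsection{Main results on stability and instability}
We consider a family of waves with the following properties.

\begin{assumption}\label{family assumption}
For $c$ in an open interval, $U_c$ is a smooth state with $DE_c(U_c)=0$.
\begin{enumerate}[label=\rm(\roman*)]
\item The map $c\mapsto U_c$ is smooth into $H^m\times H^m\times\R$ for every $m$.
\item The Hessian $H_c\coloneqq D^2E_c(U_c)\colon\Xs\to\Xs^*$ is an isomorphism. It is coercive on $\Xs_0\coloneqq H^1\times\dot H^{1/2}\times\{0\}$, and its quadratic form is negative somewhere on $\Xs$.
\end{enumerate}
\end{assumption}

There is no kernel in (ii), because translations have already been factored out. The moment of instability is $d(c)\coloneqq E_c(U_c)$. With $\dot U_c=\partial_cU_c$, differentiation gives
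\begin{equation}\label{d identities}
d'(c)=-P(U_c),\qquad H_c\dot U_c=DP(U_c),\qquad\jb{H_c\dot U_c,\dot U_c}=-d''(c).
\end{equation}

\begin{theorem}[Stability]\label{stability theorem}
If Assumption~\ref{family assumption} holds and $d''(c)>0$, then $U_c$ is orbitally stable.
\end{theorem}

\begin{theorem}[Instability]\label{instability theorem}
Let Assumption~\ref{family assumption} hold, and suppose that either $d''(c)<0$, or $d''(c)=0\neq d'''(c)$. Then $U_c$ is orbitally unstable. More precisely, there is a $\delta>0$ such that a solution with
\begin{equation}\label{deficit}
P(u)=P(U_c),\qquad\nu\coloneqq E(U_c)-E(u)>0
\end{equation}
can satisfy $\norm{u(t)-U_c}_\Xs\le\delta$ only on a bounded interval of time. If $d''(c)<0$, this interval has length at most $C\log(2+1/\nu)$. There are smooth states satisfying \eqref{deficit} that converge to $U_c$ in every Sobolev norm.
\end{theorem}

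\section{Stability in the general setting}\label{stability section}

In this section and the next, we fix $c$ and write $U=U_c$ and $H=H_c$.

\begin{lemma}\label{coercivity lemma}
If $\jb{Hz,z}<0$, then $h\mapsto\jb{Hh,h}+K\jb{Hz,h}^2$ is coercive on $\Xs$ for large $K$.
\end{lemma}
\begin{proof}
We have the $H$-orthogonal splitting $\Xs=\R z\oplus\ker(Hz)$. Since $H$ is coercive on a hyperplane, it cannot be negative definite on a two-dimensional subspace. Hence it is nonnegative on $\ker(Hz)$. It is also invertible there, and therefore coercive. It remains to choose $K$ with $\jb{Hz,z}+K\jb{Hz,z}^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability theorem}]
By \eqref{d identities}, Lemma~\ref{coercivity lemma} applies with $z=\dot U_c$ and $Hz=DP(U)$. Thus the analytic function
\[
\mathcal L(u)\coloneqq E_c(u)-E_c(U)+\tfrac K2\bigl(P(u)-P(U)\bigr)^2
\]
has a critical point at $U$ with coercive Hessian. Choose $C_1\ge1$ and $\delta_1>0$ such that
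\[
C_1^{-1}\norm{u-U}_\Xs^2\le\mathcal L(u)\le C_1\norm{u-U}_\Xs^2\qquad\text{for }\norm{u-U}_\Xs\le\delta_1 .
\]
Along a solution $\mathcal L$ is constant. So $\norm{u(t)-U}_\Xs\le C_1\norm{u(0)-U}_\Xs$ for as long as $u(t)$ stays in this ball. If $\norm{u(0)-U}_\Xs<\delta_1/C_1$, then by continuity it never leaves.
\end{proof}

\begin{remark}
The proof applies to any continuous path in $\nbhdO$ on which $P$ is constant and $E$ is nonincreasing. Every neighborhood of $U$ in $\nbhdO$ contains overhanging surfaces, so the estimate also covers solutions that overturn, as long as they are continuous in $\Xs$.
\end{remark}

\section{Instability in the general setting}\label{instability section}

As in \cite{GSS,VWW}, we look for a bounded functional that is monotone along solutions satisfying \eqref{deficit}. We take it to be linear in the canonical variables. Its time derivative is not a smooth function on $\Xs$, but it has a first-order expansion with quadratic remainder at each smooth state, and this suffices. The treatment of the case $d''(c)=0$ follows ideas of Ohta \cite{Ohta} and Maeda \cite{Maeda}.

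\subsection{Lyapunov function}
Let $a=(a_1,a_2)\in H^\infty\times H^\infty$. For states with $\bar x_1=0$, define a vector field in the variables $(\eta,\psi,\bar x_2)$ by
\[
\mathcal V_a\coloneqq\Bigl(a_1,\ a_2,\ \epsilon^{-1}\int_\R(a_2\eta'-a_1\psi')\,dx_1\Bigr),
\]
and set $\Sv_a\coloneqq-DE\,\mathcal V_a$. The third component is the unique one for which $DP\,\mathcal V_a=0$. In particular, $\Sv_a$ vanishes at every solitary wave.

Call $a$ \emph{admissible} if $a_1,a_2\in C_c^\infty$ and $\int a_1=0$. Admissible pairs are dense in $H^m\times H^m$ for every $m$. For such $a$, let
\[
A_a\coloneqq\int_\R\bigl(a_1(x_1-\bar x_1)\psi-a_2(x_1-\bar x_1)\eta\bigr)\,dx_1 .
\]
From \eqref{hamilton} we obtain, along any solution,
\begin{equation}\label{virial}
\frac{d}{dt}A_a=-\int_\R(a_1E_\eta+a_2E_\psi)\,dx_1-\partial_t\bar x_1\int_\R(a_2\eta'-a_1\psi')\,dx_1=\Sv_a,
\end{equation}
where the right-hand side is evaluated on the translated state. If $a_0\in C_c^\infty$ is the primitive of $a_1$, then $A_a=-\int a_0(X)(\re f)'\,d\alpha-\int a_2(X)YX'\,d\alpha$. By Lemma~\ref{composition lemma}, $A_a$ is a smooth function on $\nbhdO$.

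\begin{lemma}\label{virial lemma}
There are an integer $m$ and functionals $\Lambda_a\in\Xs^*$, linear in $a$, such that
\[
\norm{\Lambda_a}_{\Xs^*}\le C\norm{a}_{H^m},\qquad\abs{\Sv_a(u)-\Lambda_a(u-U)}\le C\norm{a}_{H^m}\norm{u-U}_\Xs^2
\]
for all $u$ near $U$ in $\Xs$ at which $\Sv_a$ is defined. The constants and the size of the neighborhood are locally uniform in $c$. If $z$ is a smooth vector with $DP(U)z=0$, and $a$ consists of the first two components of $D\Ch(U)z$, then $\Lambda_a=-Hz$.
\end{lemma}
\begin{proof}
Let $\tilde a(x)=a_1(x_1)\vartheta(x)$, where the smooth function $\vartheta$ vanishes near the vortex of $U$ and equals $1$ outside a small disc around it. Since $v_1-iv_2$ is holomorphic away from the vortex, Stokes' theorem gives
\[
\frac12\re\int_\R a_1(v_1-iv_2)^2(1+i\eta')\,dx_1=\im\int_\Omega(v_1-iv_2)^2\,\bar\partial\tilde a\,dx .
\]
Using \eqref{gradient} and $E_\psi=-(\chi\circ X^{-1})'$, we find
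\begin{equation}\label{S formula}
\begin{aligned}
-\Sv_a={}&\int_\R\bigl(a_1(X)YX'-a_2(X)\chi'\bigr)\,d\alpha+\epsilon^{-1}E_{\bar x_2}\int_\R\bigl(a_2(X)Y'-a_1(X)(\re f)'\bigr)\,d\alpha\\
&+\int_\R a_1'(X)\frac{\im F^4}{2\abs{F}^2}\,d\alpha+\im\int_\Hh(f')^2\Bigl(\frac{\bar F}{F}\Bigr)^2(\bar\partial\tilde a)(Z).
\end{aligned}
\end{equation}
The factor $\epsilon^{-1}E_{\bar x_2}$ is the horizontal velocity of the vortex. It is the real part of the limit of $f'/Z'-\frac{i\gamma}{2\pi}(Z-\bar x)^{-1}$ as $\zeta\to-i\beta$, and so it is analytic on $\nbhdO$. By Lemma~\ref{composition lemma}, the first line of \eqref{S formula} is therefore smooth on $\nbhdO$, with derivatives up to order two controlled by $\norm{a}_{H^m}$.

For the second line, let a subscript $U$ denote values at $U$, and put $\delta F=F-F_U$. The function $\im F^4/\abs{F}^2$ is homogeneous of degree two, so its gradient is globally Lipschitz. It vanishes at $F=1$. Its Taylor remainder at $F_U$ is thus $O(\norm{\delta F}^2)$ in $L^1(\R)$, while the terms of order zero and one lie in $L^2(\R)$. As $u\mapsto a_1'(X)$ is smooth into $L^2\cap L^\infty$, the first integral has the required expansion.

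In the last integral, $u\mapsto(\bar\partial\tilde a)(Z)$ has a second-order expansion in $L^\infty(\Hh)$, and this factor vanishes on a fixed disc around the pole of $f_U'$. Off that disc, $u\mapsto f'$ is smooth into $L^2$, and $f_U'\in L^2\cap L^\infty$. The function $G(F)=(\bar F/F)^2$ is bounded, and $F_U$ is bounded and bounded away from zero. Hence
\[
\abs{G(F)-G(F_U)}\lesssim\abs{\delta F},\qquad\abs{G(F)-G(F_U)-DG(F_U)\delta F}\lesssim\abs{\delta F}^2 .
\]
With $\delta f'=f'-f_U'$, the nonlinear part of $(f')^2G(F)-(f_U')^2G(F_U)$ is consequently bounded pointwise by $C(\abs{\delta f'}^2+\abs{\delta F}^2)$. Since $\norm{\delta F}_{L^2(\Hh)}\lesssim\norm{u-U}_\Xs$, it is $O(\norm{u-U}_\Xs^2)$ in $L^1$. This proves the expansion, because $\Sv_a(U)=0$. All the bounds are locally uniform in $c$ by Assumption~\ref{family assumption}(i).

For the last assertion, note that $\mathcal V_a(U)=D\Ch(U)z$, since both vectors annihilate $DP$ and their first two components agree. Let $u=U+\tau h$ with $h$ smooth. In the physical variables, both $DE_c$ and $\mathcal V_a(u)-D\Ch(u)z$ are $O(\tau)$ at $u$. Therefore
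\[
\Sv_a(u)=-DE_c(u)z+O(\tau^2)=-\tau\jb{Hz,h}+O(\tau^2),
\]
and $\Lambda_a=-Hz$ by density.
\end{proof}

\subsection{Proof of the instability theorem}

\begin{proof}[The case $d''(c)<0$]
By \eqref{d identities}, $H$ is positive on $\dot U_c$, and $\ker DP(U)$ is the $H$-orthogonal complement of this vector. So there is a $z\in\ker DP(U)$ with $\jb{Hz,z}<0$. Since $\partial_\beta P=\gamma\ne0$, we may take $z$ to be smooth, by approximating it and adjusting its last component. Adjusting the last component of $U+\tau z$ by $O(\tau^2)$ gives smooth states with $P=P(U)$ and $E=E(U)+\frac12\tau^2\jb{Hz,z}+O(\tau^3)$. They satisfy \eqref{deficit} for small $\tau\neq0$.

By Lemmas~\ref{coercivity lemma} and~\ref{virial lemma}, there is a pair $a$ for which $\jb{Hh,h}+K(\Lambda_ah)^2$ is coercive. This property survives small changes of $a$ in $H^m$, so we may assume that $a$ is admissible. If $u=U+h$ satisfies \eqref{deficit}, then $\jb{Hh,h}=-2\nu+O(\norm{h}_\Xs^3)$. For $\norm{h}_\Xs\le\delta$ with $\delta$ small, it follows that $\norm{h}_\Xs^2+\nu\lesssim(\Lambda_ah)^2$. Lemma~\ref{virial lemma} then gives
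\[
\abs{\Sv_a(u)}\gtrsim\norm{h}_\Xs+\sqrt\nu\gtrsim\abs{A_a(u)-A_a(U)}+\sqrt\nu .
\]
While a solution stays in the ball, $\Sv_a$ therefore has a fixed sign. By \eqref{virial}, one of the two functions $\mathcal A=\pm(A_a(u(t))-A_a(U))$ satisfies $\mathcal A'\gtrsim\abs{\mathcal A}+\sqrt\nu$. As $\abs{\mathcal A}\lesssim\delta$, this can last for a time at most $C\log(2+1/\nu)$.
\end{proof}

\begin{proof}[The case $d''(c)=0\neq d'''(c)$]
Now $\dot U_c\ne0$ and $\jb{H\dot U_c,\dot U_c}=0$, so $\dot U_c\notin\Xs_0$. Each $u$ near $U$ can thus be written as $u=U_{c+\tau}+h$, with $h\in\Xs_0$ and $\abs{\tau}+\norm{h}_\Xs\lesssim\norm{u-U}_\Xs$. If $P(u)=P(U)$, then expanding $E_{c+\tau}$ and $P$ about $U_{c+\tau}$ gives
\begin{align}
E(u)-E(U)&=\tfrac16d'''(c)\tau^3+\tfrac12\jb{H_{c+\tau}h,h}+O(\tau^4+\norm{h}_\Xs^3),\label{degenerate energy}\\
DP(U_{c+\tau})h&=\tfrac12d'''(c)\tau^2+O(\abs{\tau}^3+\norm{h}_\Xs^2).\label{degenerate momentum}
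\end{align}
Formula \eqref{degenerate energy} does not require $h\in\Xs_0$. Taking $h=(0,0,O(\tau^2))$ so as to fix the momentum, and $\tau d'''(c)<0$, we obtain smooth states satisfying \eqref{deficit}.

Suppose that $u$ satisfies \eqref{deficit}, and decompose it with $h\in\Xs_0$. By \eqref{degenerate energy} and coercivity, $\nu+\norm{h}_\Xs^2\lesssim\abs{\tau}^3$. The smooth vector
\[
z_\tau\coloneqq\dot U_{c+\tau}+\gamma^{-1}d''(c+\tau)(0,0,1)
\]
lies in $\ker DP(U_{c+\tau})$, and $H_{c+\tau}z_\tau=DP(U_{c+\tau})+O(\tau)$. Let $a^\tau$ consist of the first two components of $D\Ch(U_{c+\tau})z_\tau$. Then $\norm{a^\tau-a^0}_{H^m}\lesssim\abs{\tau}$. Applying Lemma~\ref{virial lemma} at $U_{c+\tau}$, and then \eqref{degenerate momentum}, we obtain
\[
\Sv_{a^0}(u)=-DP(U_{c+\tau})h+O(\abs{\tau}\norm{h}_\Xs+\norm{h}_\Xs^2)=-\tfrac12d'''(c)\tau^2+O(\abs{\tau}^{5/2}).
\]
In a ball of sufficiently small radius $\delta$, independent of $\nu$, the function $\Sv_{a^0}$ thus has a fixed sign on the set \eqref{deficit}, and $\abs{\Sv_{a^0}}\gtrsim\nu^{2/3}$. By Lemma~\ref{virial lemma}, the same is true of $\Sv_a$ for an admissible $a$ close enough to $a^0$, the choice depending on $\nu$. Since $A_a$ is bounded on the ball, \eqref{virial} shows that the solution can remain there only for a finite time.
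\end{proof}

\section{Traveling waves and the moment of instability}\label{reduction section}

We now eliminate $\chi$, and then $y$, from the augmented Hamiltonian. Define the functional $e_\beta y\coloneqq w'(-i\beta)=\frac1\pi\int_0^\infty k\hat y(-k)e^{-\beta k}\,dk$. Then
\begin{equation}\label{kernel}
\re e_\beta y=\int_\R K_\beta y\,d\alpha,\qquad K_\beta(\alpha)\coloneqq\frac{\beta^2-\alpha^2}{\pi(\alpha^2+\beta^2)^2},\qquad\hat K_\beta(k)=\abs{k}e^{-\beta\abs{k}},
\end{equation}
and by the Cauchy--Schwarz inequality,
\begin{equation}\label{n bound}
\norm{\beta^j\partial_\beta^je_\beta}_{H^{-1}}\lesssim n\coloneqq\beta^{-1/2}(1+\beta)^{-1},\qquad0\le j\le3 .
\end{equation}
Put $N(y)\coloneqq\norm{Y}_{1/2}^2$ and
\begin{gather*}
M(Y)\coloneqq\tfrac12\norm{Y}^2+\tfrac12\jb{Y^2,Y}_{1/2}-\tfrac{c^2}2\norm{Y}_{1/2}^2,\qquad V(y)\coloneqq\tfrac12\norm{y'}^2+M(Y),\\
I(y;\beta,c)\coloneqq V(y)+2\kappa\log\abs{1+\tfrac12e_\beta y}.
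\end{gather*}
Completing the square in \eqref{E and P} gives
\begin{equation}\label{square}
E_c=\tfrac12\norm{\chi-cY}_{1/2}^2+J(y,\beta,c),\qquad J\coloneqq I+\kappa\log2\beta-c\gamma\beta .
\end{equation}
Under a flat surface, a vortex moves at speed $c$ when its depth is
\[
\beta_0\coloneqq\frac{\gamma}{4\pi c}.
\]

\begin{lemma}[Reduction]\label{reduction lemma}
Let $\theta\in(0,\frac12]$. For $c$ in an open interval and $\abs{\beta/\beta_0-1}\le\theta$, let $y=y(\beta,c)$ be a smooth family of critical points of $I$ in $H^1$. Suppose that $B\coloneqq D_y^2I$ satisfies $\jb{Bh,h}\ge\lambda\norm{h}_{H^1}^2$ with $\lambda=\lambda(c)>0$, and that
\begin{equation}\label{mu}
\max_{j\le2}\abs{\beta^j(\partial_\beta^je_\beta)y}+\frac{\kappa n^2}{\lambda}+\frac{\kappa n\norm{y'}}{\beta\lambda}+\frac{\norm{Y}_{L^\infty}}{\beta}\le\mu,
\end{equation}
where $\mu$ is sufficiently small in terms of $\theta$. Then for each $c$ there is exactly one $\beta$ in this range for which $U_c=(y,cY,\beta)$ is a critical point of $E_c$, and $\beta=\beta_0(1+O(\mu))$. The family $U_c$ satisfies Assumption~\ref{family assumption}, and
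\begin{equation}\label{d'' formula}
d''(c)=\bigl(1+O(\sqrt\mu)\bigr)\frac{\kappa}{c^2}-N-\bigl(1+O(\sqrt\mu)\bigr)T,\qquad T\coloneqq c^2\jb{DN,B^{-1}DN}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal J(\beta,c)=J(y(\beta,c),\beta,c)$. We have $c\gamma=\kappa/\beta_0$, and by \eqref{n bound} and \eqref{mu},
\[
\abs{\beta I_\beta}+\abs{\beta^2I_{\beta\beta}}\lesssim\kappa\mu,\qquad\norm{\beta I_{y\beta}}_{H^{-1}}\lesssim\kappa n,\qquad\beta^2\jb{I_{y\beta},B^{-1}I_{y\beta}}\lesssim\kappa\mu .
\]
Since $\mathcal J_\beta=J_\beta$ and $\mathcal J_{\beta\beta}=J_{\beta\beta}-\jb{I_{y\beta},B^{-1}I_{y\beta}}$, it follows that
\begin{equation}\label{J beta}
\beta\mathcal J_\beta=\kappa\bigl(1-\beta/\beta_0+O(\mu)\bigr),\qquad\beta^2\mathcal J_{\beta\beta}=-\kappa(1+O(\mu)).
\end{equation}
So $\mathcal J$ has a unique critical point $\beta(c)=\beta_0(1+O(\mu))$, which is smooth in $c$. By \eqref{square}, $H_c$ is coercive on $\Xs_0$ and is congruent to $\operatorname{diag}(B,\abs{D},\mathcal J_{\beta\beta})$. This gives Assumption~\ref{family assumption}(ii).

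Next, $J_{cc}=-N$ and $J_{yc}=-cDN$. Using the Cauchy--Schwarz inequality for $B^{-1}$, we find
\begin{equation}\label{J c}
\mathcal J_{cc}=-N-T,\qquad\beta\mathcal J_{\beta c}=-\gamma\beta+c\beta\jb{I_{y\beta},B^{-1}DN}=-\gamma\beta+O\bigl(\sqrt{\kappa\mu T}\bigr).
\end{equation}
As $d''=\mathcal J_{cc}-\mathcal J_{\beta c}^2/\mathcal J_{\beta\beta}$ and $\gamma\beta=(1+O(\mu))\kappa/c$, we obtain \eqref{d'' formula}.

It remains to prove regularity. The logarithmic term in $I$ has Hessian $O(\kappa n^2)=O(\mu\lambda)$, so $D^2V(y)\ge\lambda/2$. Since $V$ is translation invariant, the equation $D_yI=0$ implies that
\[
DV(y(\cdot+\tau))=\ell_\tau,\qquad\ell_\tau h\coloneqq-\kappa\re\frac{w_h'(-\tau-i\beta)}{F(-i\beta)},
\]
where $w_h$ is the Hardy function with imaginary part $h$. The functional $\ell_\tau\in H^{-1}$ is smooth in $(\tau,\beta,c)$, and $\norm{\partial_\tau\ell_\tau}_{H^{-1}}\lesssim\kappa n/\beta$. Translation is continuous on $H^1$, so the implicit function theorem shows that $(\tau,\beta,c)\mapsto y(\cdot+\tau)$ is smooth into $H^1$. Thus $y$ is smooth in $(\beta,c)$ with values in every $H^m$, and $\norm{y'}_{H^1}\lesssim\kappa n/(\beta\lambda)$. In particular,
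\[
\norm{w'}_{L^\infty}^2\lesssim\norm{y'}\norm{y''}\lesssim\mu,
\]
so $\re Z'\ge\frac12$. Finally, $\abs{\bar x_2+\beta}\le\norm{Y}_{L^\infty}\le\mu\beta$, so $\bar x'$ lies above the surface. Hence $U_c$ is a smooth state, and Assumption~\ref{family assumption}(i) holds.
\end{proof}

To find $y(\beta,c)$ we use an elementary fact. Suppose that a function on a closed ball of radius $\varrho$ in a Hilbert space has Hessian at least $\lambda$, and that its gradient at the center has norm $\delta<\lambda\varrho/2$. Then it has exactly one critical point in the ball, and this point lies within $\delta/\lambda$ of the center. In our applications the critical point is smooth in $(\beta,c)$, by the implicit function theorem. It is even, because $I$ and the center are invariant under reflection.

\section{Stability of solitary waves with a point vortex}\label{waves section}

\subsection{Weak vortices}
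Let $s\coloneqq2-c^2\in(\gamma^{9/10},2)$ and $\theta=\frac12$. In this subsection, all estimates are uniform in $c$ and $\beta$, and $o(1)$ refers to the limit $\gamma\to0$. Since $\beta\ge\beta_0/2\gtrsim\gamma$,
\begin{equation}\label{weak sizes}
n\lesssim\gamma^{-1/2},\qquad\kappa n\lesssim\gamma^{3/2},\qquad\kappa n^2\lesssim\gamma,\qquad\kappa n/\beta\lesssim\gamma^{1/2}.
\end{equation}
The operator $L\coloneqq D^2V(0)=1-c^2\abs{D}+\abs{D}^2$ has symbol
\[
\omega(k)=(\abs{k}-1)^2+s\abs{k}\ge\tfrac s2(1+k^2).
\]
Our approximate solution is $y_0\coloneqq-\kappa L^{-1}K_\beta$. We have $\omega\ge(k-1)^2+s/2$ on $[\frac12,2]$, and $\omega\ge(1+k^2)/5$ on the rest of $(0,\infty)$. Hence
\[
\norm{y_0}_{H^1}^2=\frac{\kappa^2}{\pi}\int_0^\infty\frac{(1+k^2)k^2e^{-2\beta k}}{\omega^2}\,dk\lesssim\kappa^2(s^{-3/2}+n^2),
\]
which gives
\[
\norm{y_0}_{H^1}\lesssim r\coloneqq\gamma^{3/2}+\gamma^2s^{-3/4}\lesssim\gamma^{5/4}.
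\]

\begin{lemma}\label{weak lemma}
For small $\gamma$, the functional $I$ has exactly one critical point $y$ with $\norm{y}_{H^1}\le\gamma$. It satisfies $\norm{y-y_0}_{H^1}=o(r)$, and Lemma~\ref{reduction lemma} applies with $\mu=o(1)$. For the resulting family,
\begin{equation}\label{weak d''}
d''(c)=(1+o(1))\frac{\kappa}{c^2}-(1+o(1))\frac{3\kappa^2}{s^{5/2}}.
\end{equation}
\end{lemma}
\begin{proof}
The functional $V$ is a continuous polynomial on $H^1$, with coefficients bounded uniformly in $c$. By \eqref{kernel} and \eqref{weak sizes}, on the ball $\norm{y}_{H^1}\le\gamma$ we have
\[
D_yI=L(y-y_0)+O(\gamma\norm{y}_{H^1}),\qquad D_y^2I=L+O(\gamma).
\]
As $\gamma=o(s)$, we may take $\lambda=s/4$. There is thus a unique critical point, and $\norm{y-y_0}_{H^1}\lesssim\gamma r/s=o(r)$. The four terms in \eqref{mu} are bounded by constant multiples of $\gamma^{-1/2}r$, $\gamma/s$, $\gamma^{1/2}r/s$, and $r/\gamma$. All of these are $o(1)$.

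We have $N\lesssim r^2=o(\kappa)$. Moreover, $B=(1+o(1))L$ in the sense of quadratic forms, and $DN=2\abs{D}y_0+o(r)$ in $H^{-1}$. Therefore $\sqrt T=\sqrt{T_0}+o(r/\sqrt s)$, where
\[
T_0\coloneqq4c^2\jb{\abs{D}y_0,L^{-1}\abs{D}y_0}=\frac{4c^2\kappa^2}{\pi}\int_0^\infty\frac{k^4e^{-2\beta k}}{\omega^3}\,dk\lesssim\frac{r^2}{s}\lesssim o(\kappa)+\frac{\kappa^2}{s^{5/2}}.
\]
If $s\ge\gamma^{1/2}$, then $\kappa^2s^{-5/2}$ and $T$ are both $o(\kappa)$. If $s<\gamma^{1/2}$, then $c^2\to2$ and $\beta\to0$. The substitution $k=1+\sqrt s\,\xi$ gives
\[
T_0=(1+o(1))\frac{8\kappa^2}{\pi s^{5/2}}\int_\R\frac{d\xi}{(1+\xi^2)^3}=(1+o(1))\frac{3\kappa^2}{s^{5/2}}.
\]
In either case \eqref{weak d''} follows from \eqref{d'' formula}.
\end{proof}

The two terms in \eqref{weak d''} balance near $s_*\coloneqq(6\kappa)^{2/5}$. The next lemma shows that $d''$ changes sign only once.

\begin{lemma}\label{third derivative lemma}
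For small $\gamma$, we have $d'''(c)<0$ whenever $s_*/2\le s\le2s_*$.
\end{lemma}
\begin{proof}
In this range $s$ is comparable to $\gamma^{4/5}$, $r$ is comparable to $\gamma^{7/5}$, and $T=O(\kappa)$. Let a dot denote $d/dc$ along the family. By \eqref{J beta} and \eqref{J c}, $\abs{\dot\beta}=\abs{\mathcal J_{\beta c}/\mathcal J_{\beta\beta}}\lesssim\beta$. Since $B^{-1}=L^{-1}+o(1/s)$ as operators from $H^{-1}$ to $H^1$,
\[
\dot y=B^{-1}(cDN-\dot\beta I_{y\beta})=2cL^{-1}\abs{D}y_0+o(r/s)+O(\kappa n/s)\qquad\text{in }H^1 .
\]
Both errors are $o(\gamma^{3/5})$, and $\norm{\dot y}_{H^1}\lesssim r/s\lesssim\gamma^{3/5}$. On the other hand,
\[
\norm{L^{-1}\abs{D}y_0}_{1/2}^2=\frac{\kappa^2}{\pi}\int_0^\infty\frac{k^5e^{-2\beta k}}{\omega^4}\,dk\gtrsim\kappa^2s^{-7/2}\gtrsim\gamma^{6/5}.
\]
Thus $\norm{\dot y}_{1/2}^2\gtrsim\gamma^{6/5}$.

The derivative of $J$ in $(y,\beta)$ vanishes identically along the family. Hence the terms containing $\ddot y$ and $\ddot\beta$ drop out of $d'''$, and
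\[
d'''(c)=\partial_\tau^3J(y+\tau\dot y,\beta+\tau\dot\beta,c+\tau)\big|_{\tau=0}.
\]
The logarithms contribute $O(\kappa)$, by \eqref{n bound} and the bounds $\abs{\dot\beta}\lesssim\beta$ and $n(\norm{y}_{H^1}+\norm{\dot y}_{H^1})=o(1)$. The term $c\gamma\beta$ contributes nothing. The polynomial $V$ contributes $-3cD^2N[\dot y,\dot y]-3DN\dot y+O(\norm{\dot y}_{H^1}^3)$. Since $DN=O(r)$ and $D^2N=2\abs{D}+O(r)$, we conclude that
\[
d'''(c)=-6c\norm{\dot y}_{1/2}^2+O(\gamma^{9/5})<0 .\qedhere
\]
\end{proof}

\subsection{Deep vortices}
Fix $c_1<\sqrt2/3$, and choose $\theta\in(0,\frac12]$ and $\lambda>0$ such that
\begin{equation}\label{theta choice}
c_1^2\bigl(1+8(1-\theta)^{-2}\bigr)\le2-4\lambda .
\end{equation}
We let $0<c<c_1$ and assume that $\beta_0$ is large. Constants may now depend on $c_1$, but not on $c$ or $\gamma$. We have $\kappa=4\pi c^2\beta_0^2\lesssim\beta^2$ and $n\le\beta^{-3/2}$. The approximate solution is the hydrostatic response
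\[
y_0\coloneqq-\kappa K_\beta=-\kappa\beta^{-2}K_1(\cdot/\beta).
\]
It satisfies $\norm{y_0}_{L^\infty}=4c^2\beta_0^2/\beta^2$. It is not small in $L^\infty$ or in $L^2$, but it varies slowly.

\begin{lemma}\label{deep lemma}
If $\beta_0$ is sufficiently large, then $I$ has a critical point $y$ with $\norm{y-y_0}_{H^1}\lesssim\beta^{-1/2}$, and Lemma~\ref{reduction lemma} applies with $\mu\lesssim1/\beta_0$. For the resulting family, $d''(c)>0$.
\end{lemma}
\begin{proof}
Let $y=y_0+y_1$ with $\norm{y_1}_{H^1}\le\beta^{-1/4}$, and put $\delta\coloneqq\beta^{-1/2}+\norm{y_1}_{H^1}$. Let $\norm{h}_{H^1}=1$, and let $\dot Y=h+2Q(y,h)$ be the corresponding variation of $Y$. By scaling, $\norm{y_0'}\lesssim\beta^{-1/2}$, and $Q(y_0,y_0)=\kappa^2\beta^{-5}Q(K_1,K_1)(\cdot/\beta)$ is $O(\beta^{-1/2})$ in $\Alg$. From \eqref{Q estimate} and \eqref{n bound} we obtain
\begin{equation}\label{deep sizes}
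\norm{y'}+\norm{Y-y_0}_\Alg+\norm{\dot Y-h}_\Alg\lesssim\delta,\qquad\max_{j\le2}\abs{\beta^j(\partial_\beta^je_\beta)y}\lesssim\beta^{-1}.
\end{equation}

The functional $M$ is a cubic polynomial on $\Alg$, with
\begin{align*}
DM(y_0)&=y_0+y_0\abs{D}y_0+\abs{D}\bigl(\tfrac12y_0^2-c^2y_0\bigr),\\
D^2M(y_0)[h,h]&=\int_\R\bigl(h^2-(c^2-2y_0)h\abs{D}h+h^2\abs{D}y_0\bigr)\,d\alpha .
\end{align*}
By scaling, $DM(y_0)=y_0+O(\beta^{-1/2})$ in $L^2$, and $\abs{D}y_0=O(\beta^{-1})$ in $L^\infty$. Also, $y_0$ is bounded in $W^{1,\infty}$, so $D^2M(y_0)$ is bounded on $\Alg$, uniformly in $\beta$. Since $D^3M$ is constant, \eqref{deep sizes} gives $DM(Y)=y_0+O(\delta)$ in $\Alg^*$ and
\[
D^2M(Y)[\dot Y,\dot Y]=\int_\R\bigl(h^2-(c^2-2y_0)h\abs{D}h\bigr)\,d\alpha+O(\delta).
\]
The function $y_0$ is large in $\Alg^*$, but by \eqref{kernel} it acts by evaluation at the vortex:
\[
\int_\R y_0\dot Y\,d\alpha=-\kappa\re\bigl(F(-i\beta)e_\beta h\bigr),\qquad\int_\R y_0Q(h,h)\,d\alpha=-\frac\kappa4\re(e_\beta h)^2 .
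\]
The first of these nearly cancels the derivative of the logarithm in $I$. Indeed,
\[
D_yI\,h=\kappa\re\Bigl[\Bigl(\frac1{F(-i\beta)}-F(-i\beta)\Bigr)e_\beta h\Bigr]+O(\delta)=O(\kappa n/\beta+\delta)=O(\delta).
\]
The second is $O(\kappa n^2)=O(\beta^{-1})$, as is the Hessian of the logarithm. Consequently,
\begin{equation}\label{deep hessian}
D_y^2I[h,h]=\int_\R\bigl((h')^2+h^2-(c^2-2y_0)h\abs{D}h\bigr)\,d\alpha+O(\delta).
\end{equation}
By \eqref{theta choice}, $\abs{c^2-2y_0}\le2-4\lambda$, while $\int\abs{h\abs{D}h}\le\norm{h}\norm{h'}\le\frac12$. So the right-hand side of \eqref{deep hessian} is at least $\lambda$ when $\beta_0$ is large.

There is thus a unique critical point in the ball, and $\norm{y_1}_{H^1}\lesssim\beta^{-1/2}$. By \eqref{deep sizes}, each term in \eqref{mu} is $O(\beta^{-1})$. Finally, $\norm{Y}_{1/2}\lesssim1$ and $DN\,h=2\jb{Y,\dot Y}_{1/2}=O(1)$, so $N+T\lesssim1$. Since $\kappa/c^2=4\pi\beta_0^2$, formula \eqref{d'' formula} gives $d''(c)>0$.
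\end{proof}

\begin{remark}\label{third remark}
For $\beta=\beta_0$ we have $c^2-2y_0=c^2(3\beta^2-\alpha^2)^2/(\alpha^2+\beta^2)^2$. To leading order this is the squared speed of the water relative to the wave, and it equals $9c^2$ above the vortex. If $9c^2>2$ and $\beta$ is large, then \eqref{deep hessian} is negative on wave packets of wavenumber $1$ located there. So the constant $c_{\min}/3$ is optimal for Assumption~\ref{family assumption} among profiles near $y_0$. We make no claim about the dynamics beyond that speed.
\end{remark}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
The critical points of Lemmas~\ref{weak lemma} and~\ref{deep lemma} are solitary waves by Lemma~\ref{critical lemma}.

For part (a), the second term in \eqref{weak d''} is $\frac\kappa2(s_*/s)^{5/2}(1+o(1))$. Hence, for any fixed $\sigma\in(0,\frac12)$ and small $\gamma$, we have $d''>0$ for $s\ge(1+\sigma)s_*$ and $d''<0$ for $s\le(1-\sigma)s_*$. By Lemma~\ref{third derivative lemma}, $d''$ has exactly one zero $c_*$, and $d'''(c_*)<0$. Moreover, $2-c_*^2=(1+o(1))s_*$, and $6\kappa=3\gamma^2/(2\pi)$. Theorems~\ref{stability theorem} and~\ref{instability theorem} now give part (a).

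Part (b) follows from Lemma~\ref{deep lemma} and Theorem~\ref{stability theorem}, since $c<\gamma/(4\pi\beta_1)$ means that $\beta_0>\beta_1$. For the last assertion, choose $\gamma_0$ so that part (a) holds with $c_*>1$ for $\gamma\le\gamma_0$. For $\gamma>\gamma_0$ use part (b) with $c_1=\frac13$, and take $c_0=\min\{\frac13,\gamma_0/(4\pi\beta_1)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main corollary}]
By Lemma~\ref{topology lemma}(a), $\operatorname{dist}(u(0),U_c)$ is as small as we wish if $\rho_0$ is small in terms of $R$. The estimates then follow from \eqref{stability estimate} and Lemma~\ref{topology lemma}(b).

The waves of \cite[Theorems 6.1 and B.1]{VWW} have vortex depth $a$ in a compact subset of $(0,\infty)$, and they satisfy $\norm{\eta}_{H^1}=O(\gamma^2)$ and $c=\gamma/(4\pi a)+O(\gamma^3)$. They are smooth, by elliptic regularity for the Bernoulli condition, and the kinematic condition gives $\chi=cY$. By Lemmas~\ref{representation lemma} and~\ref{critical lemma}, they are critical points of $E_c$ with $\norm{y}_{H^1}=O(\gamma^2)$ and $\beta=a+O(\gamma^2)=(1+o(1))\beta_0$. The uniqueness statements in Lemmas~\ref{reduction lemma} and~\ref{weak lemma} identify them with waves of part (a), and their speeds are below $c_*$.
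\end{proof}

\appendix

\section{Function spaces and conformal coordinates}\label{appendix}

\begin{lemma}[Composition]\label{composition lemma}
Suppose that $z\mapsto G(\cdot,z)$ is smooth from $\R^d$ to $H^1(\R)$. Then $\xi\mapsto G(\cdot,\xi(\cdot))$ is smooth from $(\Alg\oplus\R)^d$ to $\Alg$. On bounded sets, each of its derivatives is controlled by the $H^1$ norms of finitely many $z$-derivatives of $G$.
\end{lemma}
\begin{proof}
If $\xi$ takes values in a ball $\mathcal B$, then
\[
\abs{G(\alpha,\xi(\alpha))-G(\tilde\alpha,\xi(\tilde\alpha))}\le\sup_{z\in\mathcal B}\abs{G(\alpha,z)-G(\tilde\alpha,z)}+C\abs{\xi(\alpha)-\xi(\tilde\alpha)}.
\]
Estimate the supremum by the Sobolev embedding in $z$, and insert the result into the double integral that defines $\norm{\cdot}_{1/2}$. The $L^2$ and $L^\infty$ norms are estimated in the same way. This shows that the map is bounded on bounded sets. The same holds for the $z$-derivatives of $G$, so smoothness follows from Taylor's formula and the algebra property.
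\end{proof}

\begin{proof}[Proof of Lemma~\ref{representation lemma}]
Let $Z\colon\Hh\to\Omega$ be a Riemann map fixing $\infty$. Since $\Omega$ is a Lipschitz graph domain, $Z$ extends to a homeomorphism of the closures, is locally absolutely continuous on $\R$, and satisfies $\abs{\arg Z'}\le\arctan\norm{\eta'}_{L^\infty}$; see \cite{Kenig}. The harmonic function $\im Z$ is bounded above but not below, and it has bounded trace $Y$. By the Herglotz representation, it is the Poisson integral of $Y$ plus a positive multiple of $\im\zeta$. Dilate $\Hh$ so that this multiple is $1$, and translate so that $Z^{-1}(\bar x)=-i\beta$ is imaginary. This determines $Z$ and $\beta$, and $Z'\to1$ as $\im\zeta\to-\infty$.

Let $F=\sqrt{Z'}$ and $q=F-1$. As $\abs{\arg F}\le\pi/4$, the function $F$ is the Poisson integral of its boundary values. By \eqref{length}, $\im F\in L^2$. So $q$ is a Hardy function, with $\norm{q}^2=\int(\jb{\eta'}-1)\,dx_1$. Where $\abs{q}\le\frac15$ we have $X'=\re F^2\ge\frac12$. Since $\int Y^2X'\,d\alpha=\norm{\eta}^2$, it follows that
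\begin{equation}\label{Y bound}
\norm{Y}^2\le2\norm{\eta}^2+25\norm{\eta}_{L^\infty}^2\norm{q}^2 .
\end{equation}
Let $W$ be the Hardy function with $\im W=Y$. Then $Z-\zeta-W$ is a real constant, and $W'=2q+q^2$. With $m(k)=\int_0^k\abs{\hat q(-l)}^2\,dl$, this gives
\[
2\abs{\hat q(-k)}\le k\abs{\hat W(-k)}+m(k),\qquad\text{and hence}\qquad2m(k)\le k^2\norm{\hat W}^2+km(k)^2 .
\]
For $k\norm{\hat q}^2\le1$ we deduce that $m(k)\le k^2\norm{\hat W}^2$, and so $2\abs{\hat q(-k)}/k\le\abs{\hat W(-k)}+k\norm{\hat W}^2$. Therefore $q=w'/2$ for a Hardy function $w$, and $\norm{w}_{H^1}$ is bounded in terms of $\norm{\eta}_{H^1}$. Put $y=\im w$. If $\norm{\eta}_{H^1}$ is small, then $\norm{y'}\le\norm{\eta'}$, \eqref{Y bound}, and \eqref{Q estimate} give $\norm{y}_{H^1}\lesssim\norm{\eta}_{H^1}$.

The complex potential of $v$, composed with $Z$, differs from $\frac{i\gamma}{2\pi}\log\frac{\zeta+i\beta}{\zeta-i\beta}$ by a holomorphic function with finite Dirichlet integral. This defines $\chi$. The Green function $G_\beta=\frac1{2\pi}\log\abs{\frac{\zeta+i\beta}{\zeta-i\beta}}$ is orthogonal to harmonic functions in the Dirichlet inner product, and
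\[
\int_{\Hh\setminus B_\varrho(-i\beta)}\abs{\nabla G_\beta}^2=\frac1{2\pi}\log\frac{2\beta}{\varrho}+o(1)\qquad\text{as }\varrho\to0 .
\]
The disc $B_r(\bar x)$ corresponds asymptotically to $\varrho=r/\abs{Z'(-i\beta)}$. By conformal invariance, the kinetic energy is thus $\frac12\norm{\chi}_{1/2}^2+\kappa\log(2\beta\abs{Z'(-i\beta)})$. Together with \eqref{length} and $\norm{\eta}^2=\int Y^2(1+\abs{D}Y)\,d\alpha$, this proves the formula for $E$. The formula for $P$ follows from \eqref{f trace} and the identity
\[
\bar x_2=-\beta+\frac1\pi\int_\R\frac{\beta Y}{\alpha^2+\beta^2}\,d\alpha .
\]

Suppose finally that $\eta\in H^\infty$. The harmonic function $\im Z^{-1}$ vanishes on the surface and differs from $x_2$ by a bounded function. By the Schauder estimates and the Hopf lemma, all of its derivatives are bounded, and its gradient is bounded below on the surface. So $X$ is bi-Lipschitz with bounded derivatives of all orders. Hence $Y=\eta\circ X$, $W$, and $F-1$ lie in $H^\infty$, and $\re Z'\ge\inf X'>0$.
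\end{proof}

\begin{proof}[Proof of Lemma~\ref{topology lemma}]
We first treat the surface in part (a). By the preceding proof, $y_n$ is bounded in $H^1$, and so $Z_n-\zeta$ is uniformly bounded. Any locally uniform limit of $Z_n$ is thus nonconstant. By Carath\'eodory's kernel theorem \cite{Pommerenke}, it maps $\Hh$ conformally onto $\Omega$, and the inverse maps converge locally uniformly. The limit has the same normalization as $Z$. Hence $Z_n\to Z$ locally uniformly, $\beta_n\to\beta$, and $y_n\rightharpoonup y$ weakly in $H^1$.

By \eqref{length}, $\norm{y_n'}\to\norm{y'}$, so $y_n'\to y'$ in $L^2$. Interpolation gives $y_n\to y$ in $L^\infty\cap\dot H^{1/2}$. By \eqref{Q estimate}, $Q(y_n,y_n)-Q(y,y)=Q(y_n-y,y_n+y)\to0$ in $\Alg$. So $Y_n\to Y$ in $L^\infty\cap\dot H^{1/2}$, and therefore $\jb{Y_n^2,Y_n}_{1/2}\to\jb{Y^2,Y}_{1/2}$. As $\norm{\eta_n}\to\norm{\eta}$, we get $\norm{Y_n}\to\norm{Y}$. Combined with weak convergence, this gives $Y_n\to Y$ in $L^2$, and thus $y_n\to y$ in $H^1$.

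For the surface in part (b), note that $Z_n\to Z$ uniformly. Hence $\bar x_n\to\bar x$, and $\eta_n\to\eta$ uniformly because $\eta$ is Lipschitz. The gravitational and surface energies converge, as they are continuous functions of $y$. The first of these facts gives $\eta_n\to\eta$ in $L^2$. The second gives
\[
\int_\R\Bigl(\jb{\eta_n'}-\jb{\eta'}-\frac{\eta'}{\jb{\eta'}}(\eta_n'-\eta')\Bigr)\,dx_1\to0,
\]
where the last term is handled by integrating by parts. By convexity, the integrand is at least a constant multiple of $\min\{\abs{\eta_n'-\eta'},\abs{\eta_n'-\eta'}^2\}$, with the constant depending only on $\norm{\eta'}_{L^\infty}$. If the slopes are bounded, this yields convergence in $H^1$.

It remains to show that $\chi_n\to\chi$ is equivalent to $\varphi_n\to\varphi$, given that $(y_n,\beta_n)\to(y,\beta)$ and the slopes are bounded. On $\R$, the function $\chi-\gamma\Gamma\circ Z$ is the harmonic conjugate of $\varphi\circ X$, and conjugation is an isometry of $\dot H^{1/2}$. The surfaces stay away from the singularities of $\Gamma$, so Lemma~\ref{composition lemma} gives $\Gamma_n\circ Z_n\to\Gamma\circ Z$ in $\Alg$. Next, for any $\phi$, the quantity $\norm{\phi\circ X_n}_{1/2}^2$ is the Dirichlet integral of the harmonic extension of $\phi$ to $\Omega_n$. Flattening the boundary shows that it is comparable to $\norm{\phi}_{1/2}^2$, with constants depending only on the bound for the slopes. By Lemma~\ref{composition lemma}, $\phi\circ X_n\to\phi\circ X$ in $\dot H^{1/2}$ for $\phi\in C_c^\infty$, and hence by density for all $\phi\in\dot H^{1/2}$. The equivalence now follows from
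\[
\varphi_n\circ X_n-\varphi\circ X=(\varphi_n-\varphi)\circ X_n+(\varphi\circ X_n-\varphi\circ X).\qedhere
\]
\end{proof}

\end{document}
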